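\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\nec}{\operatorname{nec}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\poly}{n^{O(1)}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{open}{Open Problem}

\begin{document}

\title[Nearly single-exponential algorithms for clique-width]
{Nearly Single-Exponential Algorithms for Vertex Partitioning Problems
Parameterized by Clique-width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\textsc{Independent Set}, \textsc{Dominating Set} and the other locally
checkable vertex subset and partitioning problems (LC-VSP) take time
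$2^{O(k)}\poly$ when the input graph comes with a $k$-expression. When only
the graph is given, the best known runtime for clique-width $k$ has been
$2^{O(k\log k)}\poly$ [Oum, S\ae{}ther, and Vatshelle, \emph{Theoret. Comput.
Sci.}, 2014]. We reduce it to $2^{O(k\log\log k)}\poly$. More precisely, every
LC-VSP problem can be solved in time $2^{O(r\log\log k)}\poly$, where $r\le k$
is the rank-width of the graph over the rationals. Under the Exponential Time
Hypothesis this exponent is optimal already for $k=r^2$, and the earlier
exponent $r\log r$ is optimal as a function of $r$ alone. The upper bound
combines a structural property of low-rank cuts with the reverse Minkowski
theorem for lattices.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

An algorithm parameterized by a width measure usually has two stages: it finds
a decomposition of the input graph, and then runs dynamic programming over it.
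For treewidth, both stages can often be done in time single-exponential in the
parameter. For clique-width, the first stage is the obstacle, and the known
runtimes depend on whether a decomposition is supplied.

A \emph{$k$-expression} builds a graph whose vertices carry labels from
$\{1,\dots,k\}$. It may create a labelled vertex, form a disjoint union, join
all vertices of one label to all vertices of another, and rename a label. The
\emph{clique-width} of a graph is the least $k$ for which some $k$-expression
builds it~\cite{CO00}. Bui-Xuan, Telle and Vatshelle~\cite{BTV13} gave one
algorithm for all \emph{locally checkable vertex subset and partitioning
problems} (LC-VSP problems), a class containing \textsc{Independent Set},
\textsc{Dominating Set}, \textsc{Induced Matching} and \textsc{$H$-Coloring}.
On $n$-vertex graphs of clique-width $k$ it takes time $2^{O(k)}\poly$ with a
$k$-expression, and $2^{O(k^2)}\poly$ without one.

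Oum, S\ae{}ther and Vatshelle~\cite{OSV14} lowered the second runtime to
$2^{O(k\log k)}\poly$. They worked with \emph{$\Q$-rank-width}, the version of
rank-width over the rational field, which is at most the clique-width and can
be approximated in single-exponential time. Their key estimate is that a cut
of rank $r$ gives rise to only $2^{O(r\log r)}$ states in the dynamic program.
They asked whether $2^{O(k)}\poly$ is attainable for \textsc{Independent Set}
or \textsc{Dominating Set}.

To our knowledge their bound has not been improved. Bergougnoux and
Kant\'e~\cite{BK21} extended it to problems with connectivity and acyclicity
constraints. The expressions produced by newer approximation algorithms, such
as that of Fomin and Korhonen~\cite{FK22}, still use exponentially many
labels, and Bonnet~\cite{Bon26} showed that clique-width has no
polynomial-time constant-factor approximation unless
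$\mathsf{P}=\mathsf{NP}$. For rank-width over the binary field, a quadratic
exponent is necessary under the Exponential Time Hypothesis (ETH). This was
proved by Bergougnoux, Korhonen and Nederlof~\cite{BKN23} for
\textsc{Independent Set}, and by Liu and Meng~\cite{LM26} for
\textsc{Dominating Set}.

Our results are the following.
\begin{itemize}
\item In a graph of clique-width $k$, a cut of rank $r=O(k)$ gives rise to
only $2^{O(r\log\log k)}$ states (Theorem~\ref{thm:main}). This is tight for
$r\le k\le 2^r$ (Theorem~\ref{thm:cuts}).
\item Every fixed LC-VSP problem can be solved in time
$2^{O(r\log\log k)}\poly$ on graphs of $\Q$-rank-width $r$ and clique-width
$k$, with no decomposition given. In particular, it can be solved in time
$2^{O(k\log\log k)}\poly$ (Corollary~\ref{cor:main}).
\item Under ETH, \textsc{Independent Set} on graphs of $\Q$-rank-width at most
$r$ cannot be solved in time $2^{o(r\log r)}\poly$. If in addition the
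clique-width is at most $r^2$, it still cannot be solved in time
$2^{o(r\log\log r)}\poly$ (Theorem~\ref{thm:eth}).
\end{itemize}
The algorithm is the one from~\cite{OSV14}; what is new is its analysis. The
last item explains why this analysis must use more about clique-width than the
fact that it bounds the $\Q$-rank-width. We do not reach $2^{O(k)}\poly$.

Section~\ref{sec:framework} collects definitions and the results that we
quote. In Section~\ref{sec:split} we extract the property of cuts that
clique-width provides, and in Section~\ref{sec:main} we use it to prove the
upper bounds. Section~\ref{sec:lower} contains the lower bounds, and
Section~\ref{sec:conclusion} discusses what remains open.

\section{Framework}\label{sec:framework}

We write $[s]=\{1,\dots,s\}$ and $\log=\log_2$. In asymptotic bounds,
$\log\log k$ stands for a quantity that is at least $1$. Ranks of matrices are
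taken over $\Q$. If $M$ is a matrix with row set $A$ and column set $B$, then
for $S\subseteq A$ and $T\subseteq B$ we put
\[
 M(S,T)=\sum_{u\in S}\sum_{v\in T}M(u,v),
\]
and we omit the braces around singletons.

\subsection{Branch Decompositions}

The \emph{matrix of a cut} $(A,B)$ of a graph $G$, where
$B=V(G)\setminus A$, is the $A\times B$ submatrix of the adjacency matrix. A
\emph{branch decomposition} of $G$ is a tree of maximum degree at most three
whose leaves are the vertices of $G$. Deleting an edge of the tree divides the
leaves into two sets $A$ and $B$, and we call both $(A,B)$ and $(B,A)$ cuts of
the decomposition. The \emph{$\Q$-rank-width} of the decomposition is the
largest rank of the matrix of one of its cuts. That of $G$ is the minimum over
all its branch decompositions.

\begin{theorem}[{\cite{OS06}; \cite[Theorem 3.1 and Lemma 3.2]{OSV14}}]
\label{thm:approx}
The $\Q$-rank-width $r$ of a graph is at most its clique-width, and a branch
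decomposition of $\Q$-rank-width at most $3r+1$ can be computed in time
$2^{3r}\poly$.
\end{theorem}

We handle clique-width through an equivalent parameter. The
\emph{module-width} of $G$ is the least $k$ for which there is a rooted binary
tree with leaf set $V(G)$ such that, for the set $X$ of leaves below any node,
the vertices of $X$ have at most $k$ distinct neighbourhoods in
$V(G)\setminus X$.

\begin{theorem}[Rao~{\cite[Theorem 6.6]{Rao06}}]\label{thm:rao}
A graph of module-width $k$ has clique-width at least $k$ and at most $2k$.
\end{theorem}

\subsection{Neighbourhood Equivalence}

Let $M$ be a $0$-$1$ matrix and $d$ a positive integer. Two sets $S,S'$ of
rows are \emph{$d$-equivalent} if $\min\{d,M(S,v)\}=\min\{d,M(S',v)\}$ for
every column $v$. The number of equivalence classes is denoted by $\nec_d(M)$.
The \emph{$\nec_d$-width} of a branch decomposition is the maximum of $\nec_d$
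over the matrices of its cuts.

\begin{theorem}[Oum, S\ae{}ther and
Vatshelle~{\cite[Lemma 4.1 and Theorem 4.2]{OSV14}}]\label{thm:osv}
If $M$ has rank at most $r$, then every $d$-equivalence class contains a set
of at most $dr$ rows, and $\nec_d(M)\le(dr+1)^r$.
\end{theorem}

\subsection{Locally Checkable Problems}

Let $\sigma,\rho$ and $D_{ij}$, for $i,j\in[q]$, be finite or co-finite sets
of non-negative integers. A \emph{$[\sigma,\rho]$-problem} asks for a smallest
or largest vertex set $S$ such that $\abs{N(v)\cap S}$ lies in $\sigma$ for
$v\in S$ and in $\rho$ for $v\notin S$; here we set $q=2$. A
\emph{partitioning problem} asks for a partition $V_1,\dots,V_q$ of the
vertices with $\abs{N(v)\cap V_j}\in D_{ij}$ for all $i,j$ and all $v\in V_i$.
These are the LC-VSP problems. For such a problem, $d$ denotes the least
positive integer such that each of its defining sets contains either all or
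none of $d,d+1,\dots$.

\begin{theorem}[Bui-Xuan, Telle and Vatshelle~\cite{BTV13}]\label{thm:btv}
Given a branch decomposition of $\nec_d$-width $w$, an LC-VSP problem with
constants $d$ and $q$ can be solved in time $O(n^4\,q\,w^{3q})$.
\end{theorem}

\subsection{Lattices}

A \emph{lattice} $\Lambda$ is a discrete subgroup of a Euclidean space. Its
\emph{rank} is the dimension of $\spn\Lambda$, and $\det\Lambda$ is the volume
of a fundamental domain in $\spn\Lambda$, with $\det\{0\}=1$. The \emph{dual}
$\Lambda^*$ consists of the vectors of $\spn\Lambda$ whose inner products with
all of $\Lambda$ are integers. A sublattice $\Gamma$ is \emph{primitive} if
$\Gamma=\Lambda\cap\spn\Gamma$. In that case $\Lambda/\Gamma$ denotes the
projection of $\Lambda$ to the orthogonal complement of $\Gamma$. We have
$\det(\Lambda/\Gamma)=\det\Lambda/\det\Gamma$ and
$\det\Lambda^*=1/\det\Lambda$. For $s>0$ let
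\[
 \varrho_s(\Lambda)=\sum_{z\in\Lambda}e^{-\pi\norm{z}^2/s^2}.
\]
For $\Lambda$ of rank $j$, Poisson summation gives
$\varrho_s(\Lambda)=s^j\varrho_{1/s}(\Lambda^*)/\det\Lambda$, so
$\varrho_s(\Lambda)/s^j$ is non-increasing in $s$. See~\cite{RS24} for these
facts and for the following \emph{reverse Minkowski theorem}.

\begin{theorem}[Regev and Stephens-Davidowitz~{\cite[Theorem 1.2]{RS24}}]
\label{thm:rm}
Let $\Lambda$ be a lattice of rank $j\ge1$ all of whose sublattices have
determinant at least $1$. Then $\varrho_{1/t}(\Lambda)\le3/2$ for every
$t\ge10(\ln j+2)$.
\end{theorem}

We apply it on both sides of a densest sublattice, as in the canonical
filtration of a lattice~\cite{Gra84}.

\begin{lemma}\label{lem:lattice}
Let $r\ge1$ and $t\ge10(\ln r+2)$. Every lattice $\Lambda$ of rank at most $r$
has a primitive sublattice $\Gamma$, of rank $j$ say, such that
\begin{enumerate}
\item[(a)] $\varrho_{1/t}(\Lambda/\Gamma)\le3/2$, and
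\item[(b)] for every $s\ge1$, at most $(35st)^j$ vectors of $\Gamma^*$ have
length at most $s\sqrt j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Only finitely many sublattices have determinant at most $1$. Let $\Gamma$ be
one of minimum determinant; it is primitive. Every sublattice of
$\Lambda/\Gamma$ is $\Lambda'/\Gamma$ for some
$\Gamma\subseteq\Lambda'\subseteq\Lambda$, and has determinant
$\det\Lambda'/\det\Gamma\ge1$. So (a) follows from Theorem~\ref{thm:rm}.

For (b) we may assume $j\ge1$. Every primitive sublattice of $\Gamma^*$ is
$(\Gamma/\Gamma')^*$ for a primitive $\Gamma'\subseteq\Gamma$, and has
determinant $\det\Gamma'/\det\Gamma\ge1$. Hence Theorem~\ref{thm:rm} applies
to $\Gamma^*$ too, and the number of vectors in question is at most
\[
 e^{\pi j}\varrho_s(\Gamma^*)\le e^{\pi j}(st)^j\varrho_{1/t}(\Gamma^*)
 \le\tfrac32(e^\pi st)^j\le(35st)^j.\qedhere
\]
\end{proof}

\section{Low-Rank Cuts in Graphs of Small Clique-width}\label{sec:split}

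A $0$-$1$ matrix of rank $r$ has at most $2^r$ distinct rows, because a row is
determined by its entries in a column basis. The same holds for columns. A cut
found by Theorem~\ref{thm:approx} need not occur in any $k$-expression, but we
now show that its matrix is nevertheless the sum of two simple ones.

Call a $0$-$1$ matrix $M$ \emph{$K$-split} if $M=P+Q$, where $P$ is a $0$-$1$
matrix with at most $K$ distinct rows and $Q$ is a $0$-$1$ matrix with at most
$K$ distinct columns. The ranks of $P$ and $Q$ may be much larger than that of
$M$.

\begin{lemma}\label{lem:split}
Let $M$ be the matrix of a cut in a graph of clique-width at most $k$. If $M$
has rank at most $r$, where $r\ge1$, then $M$ is $9kr^2$-split.
\end{lemma}

\begin{proof}
Duplicating rows or columns preserves being $K$-split, and deleting vertices
does not increase clique-width. So we may assume that $M$ has no repeated rows
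or columns. The graph then has at most $2^{r+1}$ vertices.

By Theorem~\ref{thm:rao} there is a tree witnessing module-width at most $k$.
Order its leaves by a depth-first search that always enters a child with the
most leaves first. On the path from the root to a leaf $x$, each step into a
second child at least halves the number of leaves below. Thus the vertices
before $x$ are the leaves of at most $r+1$ subtrees, and therefore
\begin{equation}\label{eq:prefix}
\parbox{0.8\textwidth}{the vertices before $x$ have at most $k(r+1)$ distinct
neighbourhoods in the set consisting of $x$ and all later vertices.}
\end{equation}

Call a column a \emph{pivot} if it is not in the span of the later columns,
and a row a \emph{pivot} if it is not in the span of the later rows. There are
at most $2r$ pivots. Breaking the order immediately after each pivot gives at
most $2r+1$ non-empty intervals $I_1,I_2,\dots$. Let $P$ agree with $M$ on the
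entries $(u,v)$ with $u\in I_i$, $v\in I_j$ and $i\le j$, and be zero
elsewhere. Let $Q=M-P$.

Fix $i$, and let $x$ be the last vertex of $I_i$. Every column in
$I_i\cup I_{i+1}\cup\cdots$ is a linear combination of pivot columns from this
union, and none of those is before $x$. So the row of $P$ indexed by
$u\in I_i\setminus\{x\}$ is determined by the neighbours of $u$ among $x$ and
the later vertices. By~\eqref{eq:prefix}, the interval $I_i$ contributes at
most $k(r+1)+1$ distinct rows to $P$. Symmetrically, it contributes at most
that many distinct columns to $Q$. Finally, $(2r+1)(k(r+1)+1)\le9kr^2$.
\end{proof}

\section{Bounding \texorpdfstring{$\nec_d$}{nec}-width by Rank and
Clique-width, and the Resulting Algorithms}\label{sec:main}

Throughout Sections~\ref{subsec:one} and~\ref{subsec:d}, $r\ge1$ and $L\ge2$
are integers with $r<2^L$, and $M=P+Q$ is a $(2^L-1)$-split matrix of rank at
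most $r$. The \emph{type} of a row of $M$ is the corresponding row of $P$, and
the \emph{type} of a column is the corresponding column of $Q$. This setting
is invariant under transposition. For every real $x\ge0$,
\begin{equation}\label{eq:types}
\text{there are at most $2^{Lx}$ multisets of at most $x$ row types,}
\end{equation}
and likewise for column types. A \emph{$p$-sample} of a set contains each
element independently with probability $p$.

\subsection{The Case \texorpdfstring{$d=1$}{d=1}}\label{subsec:one}

By a \emph{family} we mean a non-empty set $\F$ of pairs $(S,T)$, each
consisting of at most $r$ rows and at most $r$ columns, such that $M(S,T)=0$
for every member and
\[
 M(S,T')+M(S',T)\ge1\quad\text{for all distinct }(S,T),(S',T')\in\F.
\]

\begin{lemma}\label{lem:family}
There is a family with $\nec_1(M)$ members.
\end{lemma}

\begin{proof}
From each $1$-equivalence class choose a set $S$ of at most $r$ rows, using
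Theorem~\ref{thm:osv}. Let $J=\{v:M(S,v)=0\}$, and let $T\subseteq J$ be a
basis of the span of the columns in $J$. A row that vanishes on $T$ vanishes
on $J$. So if $M(S,T')=M(S',T)=0$, then $J=J'$, and the two classes coincide.
\end{proof}

Each row $u$ and each column $v$ defines a function on a family $\F$, namely
\[
 f_u(S,T)=M(u,T),\qquad g_v(S,T)=M(S,v).
\]
Let $\dim\F$ be the dimension of the real span of the $f_u$ modulo constant
functions, plus the corresponding dimension for the $g_v$. Then $\dim\F\le2r$,
and passing to a subfamily does not increase the dimension. If $j$ functions
in the span of the $f_u$ are linearly independent modulo constants, and all
become constant on a subfamily, then the dimension drops by at least $j$. We
measure families by the potential
\[
 \Phi(\F)=\log\abs{\F}-24\log L\cdot\dim\F.
\]
Our aim is to shrink any family to a single member while losing only $O(r)$ in
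potential.

Progress is measured by how briefly the rows and columns of a member can be
described. A row is \emph{active} in $\F$ if it belongs to $S$ for some
$(S,T)\in\F$. Then $f_u$ is non-negative and takes the value $0$. A \emph{row
code} for $\F$ is a collection of disjoint sets of rows, called \emph{cells},
each with a real \emph{length} $\ell(C)$, such that
\begin{enumerate}
\item[(C1)] $\sum_Ce^{-\ell(C)}\le1/2$;
\item[(C2)] $f_u=f_{u'}$ whenever $u$ and $u'$ lie in the same cell;
\item[(C3)] $f_u=0$ for every active row $u$ that lies in no cell.
\end{enumerate}
Put $\ell(u)=\ell(C)$ for $u\in C$, and $\ell(u)=0$ if $u$ lies in no cell.
The \emph{cost} of the code is the maximum of $\sum_{u\in S}\ell(u)$ over
$(S,T)\in\F$. Active columns and \emph{column codes} are defined
symmetrically. A code for $\F$ is also a code, of no greater cost, for each
subfamily.

We alternate between two lemmas. The first turns cheap codes into a bound on
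the number of ones between different members. The second turns such a bound
into cheaper codes. The first is an $\varepsilon$-net argument~\cite{HW87}, in
which a small sample serves as a fingerprint in the manner of Kleitman and
Winston~\cite{KW82}.

\begin{lemma}\label{lem:sparse}
If $\F$ has a row code and a column code of cost at most $h$, then it has a
subfamily $\F'$ with $\Phi(\F')\ge\Phi(\F)-6r/L$ such that $M(S,T')\le2L^2h$
for all $(S,T),(S',T')\in\F'$.
\end{lemma}

\begin{proof}
Let $p=L^{-2}$. Say that a column $v$ \emph{meets} a cell $C$ of the row code
if $Q(u,v)=1$ for some $u\in C$. This depends only on the type of $v$.

Fix a member $(S,T)$, and let $U$ be a $p$-sample of $T$. If at least
$\ell(C)/p$ columns of $T$ meet $C$, then the probability that no column of
$U$ meets $C$ is at most $e^{-\ell(C)}$. Also $\abs U>3pr$ with probability at
most $1/3$. By (C1), we can therefore choose $U\subseteq T$ with
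$\abs U\le3pr$ so that every cell $C$ met by at least $\ell(C)/p$ columns of
$T$ is met by a column of $U$. By~\eqref{eq:types}, the chosen sets $U$ have
the same multiset of types for at least a $2^{-3r/L}$ fraction of the members.
Keep only those.

Let $(S,T)$ and $(S',T')$ be remaining members, with chosen sets $U$ and $U'$,
and let $u\in S$. If $u$ lies in no cell, then $Q(u,T')=0$ by (C3). Suppose
that $u$ lies in a cell $C$. Since $M(u,T)=0$, all rows of $C$ vanish on $T$
by (C2). So no column of $U$ meets $C$, and hence no column of $U'$ does. It
follows that $Q(u,T')\le\ell(C)/p$. Summing over $u\in S$ gives
$Q(S,T')\le L^2h$.

The transposed argument, using the column code, keeps a further fraction of at
least $2^{-3r/L}$ and gives $P(S,T')\le L^2h$.
\end{proof}

The second lemma rests on the following alternative. Either the differences of
rows generate a lattice with few short vectors, and then rows have short
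descriptions, or this lattice has a dense sublattice. The dual of a dense
sublattice has few short vectors, which allows us to make many functions
constant at a small price.

\begin{lemma}\label{lem:code}
If $M(S,T')\le E$ for all $(S,T),(S',T')\in\F$, then $\F$ has a subfamily
$\F'$ with $\Phi(\F')\ge\Phi(\F)-3r/L$ that has a row code of cost at most
$E/(4L^2)$.
\end{lemma}

\begin{proof}
Replacing $\F$ by a subfamily, we may assume that no subfamily has larger
potential. Let $\nu(v)$ be the fraction of members $(S,T)$ with $v\in T$, and
let
\[
 w(u)=\sum_v\nu(v)M(u,v)
\]
be the average of $f_u$ over $\F$. The hypothesis implies
\begin{equation}\label{eq:total}
 \sum_{u\in S}w(u)\le E\quad\text{for every }(S,T)\in\F.
\end{equation}

(1) \emph{Every active row has $w(u)=0$ or $w(u)\ge16L^3$.}
Suppose that $u$ is active and $0<w(u)<16L^3$. Then $f_u$ is not constant. By
Markov's inequality, $f_u<32L^3$ on at least half of $\F$. So $f_u$ is
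constant on a subfamily of relative size at least $1/(64L^3)\ge L^{-9}$. This
subfamily has smaller dimension and thus larger potential, a contradiction.

(2) \emph{The lattice.}
Put $t=20L$ and $\lambda=1/(150L^2)$, so that
\begin{equation}\label{eq:constants}
 t\ge10(\ln r+2)\qquad\text{and}\qquad2\pi t^2\lambda^2\le\frac1{8L^2}.
\end{equation}
Let $B_0$ be the set of active columns, and give $\mathbb R^{B_0}$ the inner
product
\[
 \langle y,z\rangle=\lambda^2\sum_{v\in B_0}\nu(v)y(v)z(v).
\]
For each row type, fix a row of that type with minimum $w$, and let $\hat u$
denote the fixed row of the type of $u$. Define $z_u\in\mathbb Z^{B_0}$ by
\[
 z_u(v)=M(u,v)-M(\hat u,v)=Q(u,v)-Q(\hat u,v).
\]
As $(a-b)^2\le a+b$ for $a,b\in\{0,1\}$, we have
\begin{equation}\label{eq:norm}
 \norm{z_u}^2\le\lambda^2(w(u)+w(\hat u))\le2\lambda^2w(u).
\end{equation}
The vectors $z_u$ generate a lattice $\Lambda$. By the first expression for
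$z_u$, its rank is at most $r$. By the second, every vector of $\spn\Lambda$
has equal entries in columns of equal type.

For $z\in\spn\Lambda$, define $f_z(S,T)=\sum_{v\in T}z(v)$. This function lies
in the span of the $f_u$. Let $W_0$ be the subspace of those
$z\in\spn\Lambda$ for which $f_z$ is constant on $\F$. It is defined by
rational equations, so it is spanned by the primitive sublattice
$\Lambda_0=\Lambda\cap W_0$. Apply Lemma~\ref{lem:lattice} to
$\Lambda/\Lambda_0$, obtaining a sublattice $\Gamma$ of rank $j$. Its span $W$
is a subspace of $\spn\Lambda$ orthogonal to $W_0$.

(3) \emph{There is a subfamily $\F'$ with $\Phi(\F')\ge\Phi(\F)-3r/L$ on which
$f_z$ is constant for every $z\in W_0+W$.}
If $j=0$, take $\F'=\F$. Otherwise let $y_1,\dots,y_j$ be an orthonormal basis
of $W$, and put
\[
 b_v=\sum_{i=1}^jy_i(v)\,y_i\quad(v\in B_0),\qquad
 b(U)=\sum_{v\in U}b_v\quad(U\subseteq B_0).
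\]
The vector $b_v$ depends only on the type of $v$, and
$f_z(S,T)=\langle b(T),z\rangle$ for all $z\in W$. Every $z\in\Gamma$ differs
from a vector of $\Lambda$ by a vector of $W_0$, so $f_z$ is an integer-valued
function plus a constant. Consequently,
\begin{equation}\label{eq:dual}
 b(T)-b(T')\in\Gamma^*\quad\text{for all }(S,T),(S',T')\in\F.
\end{equation}

The average of $\sum_{v\in T}\norm{b_v}^2$ over $\F$ is
$\sum_i\sum_v\nu(v)y_i(v)^2=j/\lambda^2$. Keep the members for which this sum
is at most $2j/\lambda^2$; they form at least half of $\F$. We approximate
their vectors $b(T)$ by Maurey's sampling method~\cite{Pis81}. If $U$ is an
$L^{-2}$-sample of $T$, then
\[
 \mathbb E\,\norm{b(T)-L^2b(U)}^2\le L^2\sum_{v\in T}\norm{b_v}^2
 \le2jL^2/\lambda^2.
\]
By Markov's inequality, applied twice, we can choose $U\subseteq T$ with
\[
 \abs U\le3r/L^2\qquad\text{and}\qquad
 \norm{b(T)-L^2b(U)}\le2L\sqrt j/\lambda=300L^3\sqrt j.
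\]
By~\eqref{eq:types}, the vectors $b(U)$ take at most $2^{3r/L}$ values. Among
members sharing one such value, the vectors $b(T)$ are pairwise at distance at
most $600L^3\sqrt j$. By~\eqref{eq:dual} and Lemma~\ref{lem:lattice}(b), they
take at most $(35\cdot600L^3\cdot20L)^j\le(2^{19}L^4)^j$ values. So $b(T)$ is
constant on a subfamily $\F'$ with
\[
 \abs{\F'}\ge\tfrac12\,2^{-3r/L}(2^{19}L^4)^{-j}\abs\F
 \ge2^{-3r/L}L^{-24j}\abs\F.
\]
On $\F'$, all functions $f_z$ with $z\in W_0+W$ are constant. On $\F$, the
functions $f_{y_1},\dots,f_{y_j}$ are independent modulo constants, because
$W\cap W_0=\{0\}$. Hence $\dim\F'\le\dim\F-j$, and (3) follows.

(4) \emph{The code.}
Let $\bar z_u\in(\Lambda/\Lambda_0)/\Gamma$ be the projection of $z_u$ to the
orthogonal complement of $W_0+W$. Consider the rows that are active in $\F'$
and have $w(u)>0$, where $w$ still refers to $\F$. Divide them into cells
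according to the type of $u$ and the vector $\bar z_u$, and give the cell of
$u$ the length
\[
 \ell(u)=2L+\pi t^2\norm{\bar z_u}^2.
\]
By Lemma~\ref{lem:lattice}(a), we have
$\sum_Ce^{-\ell(C)}\le2^Le^{-2L}\cdot\frac32\le\frac12$, which is (C1). If $u$
and $u'$ share a cell, then $z_u-z_{u'}\in W_0+W$, so
$f_u-f_{u'}=f_{z_u-z_{u'}}$ is constant on $\F'$. Both $f_u$ and $f_{u'}$ have
minimum $0$ on $\F'$, so the constant is $0$. This proves (C2), and (C3) is
immediate. Finally, by (1), \eqref{eq:constants} and~\eqref{eq:norm}, every
row in a cell satisfies
\[
 \ell(u)\le\frac{w(u)}{8L^2}+\frac{w(u)}{8L^2}.
\]
By~\eqref{eq:total}, the cost is at most $E/(4L^2)$.
\end{proof}

\begin{theorem}\label{thm:one}
We have $\nec_1(M)\le L^{78r}$.
\end{theorem}

\begin{proof}
Let $\F$ be the family from Lemma~\ref{lem:family}. Take the at most $2^r$
classes of identical rows as cells, each of length $r+1$. This is a row code
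of cost at most $r(r+1)<4^L$, and there is a column code with the same bound.

Given two codes of cost at most $h$, apply Lemma~\ref{lem:sparse}, then
Lemma~\ref{lem:code} with $E=2L^2h$, and then the transpose of
Lemma~\ref{lem:code} with the same $E$. The result is a subfamily with two
codes of cost at most $h/2$, and the potential has dropped by at most $12r/L$.
After $2L+1$ such rounds we have a subfamily $\F^*$ with
$\Phi(\F^*)\ge\Phi(\F)-30r$ and a row code of cost less than $1/2$.

By (C1), every cell has length at least $\ln2>1/2$. So no row that is active
in $\F^*$ lies in a cell, and (C3) gives $M(S,T')=0$ for all
$(S,T),(S',T')\in\F^*$. Thus $\F^*$ has a single member, and $\Phi(\F^*)=0$.
We conclude that $\log\abs\F\le48r\log L+30r\le78r\log L$.
\end{proof}

\subsection{Larger Values of \texorpdfstring{$d$}{d}}\label{subsec:d}

The numbers $M(S,v)$ can be recorded cheaply modulo a small integer $m$. After
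that, it remains to tell the columns with $M(S,v)<d$ from those with
$M(S,v)\ge m$. We do this using the $1$-equivalence classes of two subsets of
$S$, together with a few types.

\begin{lemma}\label{lem:d}
For every $d\ge1$, we have $\nec_d(M)\le(128d^4L^3)^r\nec_1(M)^2$.
\end{lemma}

\begin{proof}
Put $D=dL$ and $m=2dD^3$. Choose one set $S$ from each $d$-equivalence class.
The rows of $M$ generate a free abelian group of rank at most $r$, so the
vectors $(M(S,v))_v$ take at most $m^r$ values modulo $m$. Let $\mathcal S$
consist of the chosen sets with one fixed value. It suffices to prove
$\abs{\mathcal S}\le64^r\nec_1(M)^2$. Theorem~\ref{thm:osv} provides the
preliminary bound $\abs{\mathcal S}\le(dr+1)^r\le2^{rD}$.

Call a column $v$ \emph{low} for $S$ if $M(S,v)<d$. Suppose that $v$ is low
for $S\in\mathcal S$, and let $S'\in\mathcal S$. By the congruence, either
$M(S',v)=M(S,v)$ or $M(S',v)\ge m$. In particular, distinct members of
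$\mathcal S$ have distinct sets of low columns.

(1) \emph{A decision tree.}
The nodes of the tree are subsets of $\mathcal S$, the root is $\mathcal S$,
and the leaves are the singletons. At a node $\G$ with $\abs\G\ge2$, consider
the columns that are low for some but not all members of $\G$. For
$i=1,2,\dots$, choose such a column $v_i$ that is low for as many members of
$\G\setminus(\G_1\cup\dots\cup\G_{i-1})$ as possible, and let those members
form the child $\G_i$. Stop when the child would be empty. A member that is
left over is low only in the columns that are low for all of $\G$. So there is
at most one such member, and it forms a last child, with no column attached.

The greedy choice gives $\abs{\G_i}\le\abs\G/i$. Moreover, $M(S,v_i)$ is
constant on $\G_i$ but not on $\G$. So the affine dimension of the vectors
$(M(S,v))_v$ drops at each step, and a path from the root contains at most $r$
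internal nodes.

Fix $S\in\mathcal S$ and follow the path from the root to $\{S\}$. Whenever it
enters a child $\G_i$, put $v_i$ into a set $T(S)$, and call this column
\emph{late} for $S$ if $i>2^{D^2}$. All columns of $T(S)$ are low for $S$, and
$\abs{T(S)}\le r$. The product of the indices $i$ along the path is at most
$\abs{\mathcal S}\le2^{rD}$, so at most $r/D$ columns are late. Also let
$R(S)$ contain, for each internal node of the path, all columns $v_i$ of that
node with $i\le2^{D^2}$. Then $\abs{R(S)}\le r2^{D^2}\le2^{2D^2}$.

(2) \emph{Signatures.}
Let $S_0$ be a $1/(dD)$-sample of $S$. The expected number of columns
$v\in T(S)$ with $M(S_0,v)>0$ is at most $r/D$. A column with $M(S,v)\ge m$
has $M(S_0,v)=0$ with probability at most $e^{-2D^2}$. Since
$(2/e)^{2D^2}<1/2$, we can fix $S_0\subseteq S$ such that
\begin{enumerate}
\item[(i)] at most $2r/D$ columns $v\in T(S)$ have $M(S_0,v)>0$, and
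\item[(ii)] every $v\in R(S)$ with $M(S,v)\ge m$ has $M(S_0,v)>0$.
\end{enumerate}
Let $T_1\subseteq T(S)$ consist of the late columns and the columns in (i),
and let $S_1=\{u\in S:M(u,T_1)>0\}$. Then $\abs{T_1}\le3r/D\le3r/L$ and
$\abs{S_1}\le d\abs{T_1}\le3r/L$. The \emph{signature} of $S$ consists of the
$1$-equivalence classes of $S_0$ and of $S\setminus S_1$, and the multisets of
types of $S_1$ and of $T_1$. By~\eqref{eq:types}, there are at most
$64^r\nec_1(M)^2$ signatures.

(3) \emph{Signatures are distinct.}
Suppose that $S\ne S'$ have the same signature, and use primes for the sets
associated with $S'$. Consider the node where their paths separate. By
symmetry, $S$ lies in a child $\G_i$ and $S'$ in a subsequent child. Then
$v=v_i$ belongs to $T(S)$ and is not low for $S'$, so $M(S',v)\ge m$.

If $v\notin T_1$, then $v$ is not late for $S$, and hence $v\in R(S')$. Now
(ii) gives $M(S_0',v)>0$, whereas $M(S_0,v)=0$. This is impossible, as $S_0$
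and $S_0'$ are $1$-equivalent.

If $v\in T_1$, then $M(S\setminus S_1,v)=0$, and so
$M(S'\setminus S_1',v)=0$. Let $v'\in T_1'$ have the type of $v$. Since $S_1$
and $S_1'$ have the same multiset of types,
\[
 M(S',v)=P(S_1',v)+Q(S_1',v)=P(S_1,v)+Q(S_1',v')\le M(S,v)+M(S',v').
\]
The right-hand side is less than $2d\le m$, again a contradiction.
\end{proof}

\subsection{Algorithmic Consequences}

\begin{theorem}\label{thm:main}
Let $G$ have clique-width at most $k$, let $r,d\ge1$, and put
$L=\lceil\log(9kr^2+1)\rceil$. Every branch decomposition of $G$ of
$\Q$-rank-width at most $r$ has $\nec_d$-width at most $(d^4L^{166})^r$.
\end{theorem}

\begin{proof}
We have $r<2^L$, and by Lemma~\ref{lem:split} the matrix $M$ of each cut is
$(2^L-1)$-split. Theorem~\ref{thm:one} and Lemma~\ref{lem:d} give
$\nec_d(M)\le(128d^4L^3)^rL^{156r}\le(d^4L^{166})^r$.
\end{proof}

We have not tried to optimize the constants. The splittings, codes and
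lattices occur only in the analysis, so none of them has to be computed.

\begin{corollary}\label{cor:main}
An LC-VSP problem with constants $d$ and $q$ can be solved deterministically
in time
\[
 (d\log2k)^{O(qr)}\,\poly
\]
on $n$-vertex graphs of $\Q$-rank-width $r$ and clique-width $k$, given only
the graph. In particular, every fixed LC-VSP problem can be solved in time
$2^{O(k\log\log k)}\poly$.
\end{corollary}

\begin{proof}
We may assume that the graph has an edge, so $r\ge1$ and $k\ge2$.
Theorem~\ref{thm:approx} yields a decomposition of $\Q$-rank-width at most
$3r+1\le3k+1$. By Theorem~\ref{thm:main}, its $\nec_d$-width is
$(d\log2k)^{O(r)}$. Now apply Theorem~\ref{thm:btv}.
\end{proof}

The same improvement holds for any algorithm whose runtime is polynomial in
$n$ and the $\nec_d$-width for a fixed $d$. By~\cite{BK21}, this covers
\textsc{Connected Dominating Set}, \textsc{Connected Vertex Cover} and
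\textsc{Node Weighted Steiner Tree}.

\section{Matching Lower Bounds}\label{sec:lower}

\subsection{A Low-Rank Matrix That Encodes Linear Orders}

For $m\ge1$ and $s\ge2$ we define a matrix $M_{m,s}$. Its rows are the pairs
$(e,x)$, where $e$ is a two-element subset of $[s]$ and $x\in e^m$. We read
such a row as saying, for each $i\in[m]$, that $x_i$ \emph{precedes} the other
element of $e$ \emph{in slice $i$}. The columns are the pairs $(i,Y)$ with
$i\in[m]$ and $Y\subseteq[s]$. The entry in row $(e,x)$ and column $(i,Y)$ is
$1$ if $Y\cap e=e\setminus\{x_i\}$, and $0$ otherwise.

A \emph{selection} is a set $S$ containing exactly one row $(e,x)$ for each
$e$. Selections correspond bijectively to $m$-tuples of tournaments on $[s]$.
A column $v$ is \emph{free} for $S$ if $M_{m,s}(S,v)=0$.

\begin{lemma}\label{lem:orders}
The rank of $M_{m,s}$ is at most $\binom s2+ms$. A selection has at most
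$m(s+1)$ free columns, with equality exactly when all its tournaments are
linear orders. In that case the free columns determine the selection.
\end{lemma}

\begin{proof}
Let $e=\{a,b\}$ with $a<b$. The entry in row $(e,x)$ and column $(i,Y)$ equals
\[
 \mathbf1[Y\cap e=\{b\}]
 +\mathbf1[x_i=b]\bigl(\mathbf1[a\in Y]-\mathbf1[b\in Y]\bigr).
\]
So all rows lie in the span of the $\binom s2$ vectors
$(i,Y)\mapsto\mathbf1[Y\cap e=\{\max e\}]$ and the $ms$ vectors
$(i,Y)\mapsto\mathbf1[i=i_0\text{ and }a\in Y]$, for $i_0\in[m]$ and
$a\in[s]$.

A column $(i,Y)$ is free if and only if no element outside $Y$ precedes an
element of $Y$ in slice $i$. Any two such sets $Y,Y'$ are nested, since
neither of $a\in Y\setminus Y'$ and $b\in Y'\setminus Y$ could precede the
other. Hence each slice has at most $s+1$ free columns. If it has $s+1$, then
the sets $Y$ are the initial segments of a linear order. No element can
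precede an earlier one in that order, so the order is the tournament.
Conversely, all initial segments of a linear order give free columns.
\end{proof}

It follows that $\nec_1(M_{m,s})\ge(s!)^m$. For $m=s$ this is
$2^{\Omega(r\log r)}$ with $r=2s^2$, so the exponent in Theorem~\ref{thm:osv}
has the right order for general matrices. Many small copies show the same for
Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:cuts}
For all sufficiently large $r$ and all $k$ with $r\le k\le2^r$, some graph of
clique-width at most $k$ has a branch decomposition of $\Q$-rank-width at most
$r$ and $\nec_1$-width $2^{\Omega(r\log\log k)}$.
\end{theorem}

\begin{proof}
Let $s=\lfloor\min\{\sqrt{r/2},\frac12\log k\}\rfloor$, so that
$\log s=\Omega(\log\log k)$. Let $M$ be block diagonal with
$j=\lfloor r/(2s^2)\rfloor$ blocks equal to $M_{s,s}$. Its rank is at most
$r$, and $\nec_1(M)\ge(s!)^{sj}=2^{\Omega(r\log s)}$.

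Let $G$ be the bipartite graph with biadjacency matrix $M$. List its vertices
block by block, with the columns first in each block. The vertices of any
prefix have at most $s2^s+1$ distinct neighbourhoods outside the prefix. So
the module-width is at most $s2^s+1$, and by Theorem~\ref{thm:rao} the
clique-width is at most $2(s2^s+1)\le k$.

Now instead list all rows of $M$ and then all columns. The matrix of each
prefix cut is a submatrix of $M$ padded with zeros, and one of them is $M$.
The caterpillar with its leaves in this order is the required decomposition.
\end{proof}

\subsection{Hardness of Independent Set}

ETH~\cite{IP01} implies that \textsc{3-SAT} with $N$ variables cannot be
solved in time $2^{o(N)}$. The design of the next reduction is that of
Bergougnoux, Korhonen and Nederlof~\cite{BKN23}: many copies of the rows of a
matrix share one set of columns, which forces the copies to agree. We replace
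their matrix, which has low rank over the binary field, by $M_{m,s}$.

\begin{theorem}\label{thm:eth}
Assume ETH. Given $r$ and an $n$-vertex graph of $\Q$-rank-width at most $r$,
\textsc{Independent Set} cannot be solved
\begin{enumerate}
\item[(a)] in time $2^{o(r\log r)}\poly$, nor
\item[(b)] in time $2^{o(r\log\log r)}\poly$ under the additional promise that
the clique-width is at most $r^2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\varphi$ be a 3-CNF formula with $N$ variables and no repeated clauses,
where $N$ is large. Let $t$ be a power of two with $4\le t\le N$, to be chosen
below, and put $s=2t-1$ and $m=\lceil N/(t\log t)\rceil$.

(1) \emph{From assignments to orders.}
Call $1,\dots,t-1$ \emph{markers} and the other $t$ elements of $[s]$
\emph{tokens}. A \emph{comparison} is a statement ``$a$ precedes $b$ in slice
$i$'', and a \emph{constraint} is a disjunction of at most six comparisons.
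First introduce constraints saying that marker $j$ precedes marker $j+1$, for
each $j\le t-2$ and each slice. In linear orders that satisfy them, let the
\emph{value} of a token in a slice be the number of markers that precede it.
Each value encodes $\log t$ bits, so the $mt$ values can hold all variables of
$\varphi$.

A token fails to have value $j$ exactly when it precedes marker $j$ or is
preceded by marker $j+1$, where a comparison with a non-existent marker is
omitted. A clause of $\varphi$ depends on at most three values, so each
combination of these values that falsifies it can be excluded by one
constraint. We obtain $c=N^{O(1)}$ constraints, which are satisfied by some
$m$-tuple of linear orders if and only if $\varphi$ is satisfiable.

(2) \emph{The graph.}
Start with the set $B$ of columns of $M_{m,s}$, with no edges inside $B$. For
each constraint $\gamma$, add a copy $A_\gamma$ of the set of rows, joined to
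$B$ according to $M_{m,s}$. For each pair $e$, make the rows $(e,x)$ of
$A_\gamma$ into a clique $A_{\gamma,e}$. Add also a clique $C_\gamma$ with one
vertex for each comparison of $\gamma$. Join the vertex for ``$a$ precedes $b$
in slice $i$'' to the rows $(\{a,b\},x)\in A_\gamma$ with $x_i=b$. Give the
vertices of the sets $A_\gamma$ weight $\omega=\abs B+2$, and all others
weight $1$.

An independent set of maximum weight meets every $A_{\gamma,e}$. Otherwise we
could insert a vertex of this clique and remove its neighbours, losing weight
at most $\abs B+1$. So the set contains a selection from each $A_\gamma$, and
its vertices in $B$ are free for all these selections. By
Lemma~\ref{lem:orders}, its weight is at most
\[
 c\tbinom s2\omega+m(s+1)+c.
\]
If equality holds, then all selections describe the same $m$ linear orders.
Moreover, the set meets each $C_\gamma$, so these orders satisfy every
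constraint. Conversely, linear orders that satisfy all constraints give an
independent set of exactly this weight.

Let $G$ be obtained by replacing each vertex of weight $\omega$ with $\omega$
pairwise non-adjacent twins. The independence number of $G$ is the maximum
weight above, so it decides $\varphi$. The graph $G$ has
$2^{O(m+s)}N^{O(1)}$ vertices, and can be built in time of the same form.

(3) \emph{Its width.}
List $B$ first. Then, for each $\gamma$ in turn, list $C_\gamma$ followed by
the sets replacing the cliques $A_{\gamma,e}$, one after another, keeping
twins consecutive. Consider a prefix $X$ of this list. A vertex of
$X\setminus B$ with a neighbour outside $X$ belongs to the current $C_\gamma$
or comes from the current $A_{\gamma,e}$. There are at most six vertices of
the first kind. Those of the second kind have at most two distinct
neighbourhoods outside $X$, according to whether all their twins lie in $X$.
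The vertices of $X\cap B$ contribute at most the rank of $M_{m,s}$ to the rank
of the cut. Hence $G$ has $\Q$-rank-width at most
\[
 r=\tbinom s2+ms+8,
\]
and, by Theorem~\ref{thm:rao}, clique-width at most $2(m2^s+9)$.

(4) \emph{The parameters.}
For (a), take $t=\Theta(\sqrt{N/\log N})$. Then $m=\Theta(t)$ and
$r=\Theta(N/\log N)$, so $r\log r=O(N)$. For (b), take
$\frac18\log N<t\le\frac14\log N$. Then $r=\Theta(N/\log\log N)$, so
$r\log\log r=O(N)$, and the clique-width is at most $2(N^{3/2}+9)\le r^2$. In
both cases $m+s=o(N)$. Either algorithm would therefore decide $\varphi$ in
time $2^{o(N)}$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

For LC-VSP problems, the price of not being given a $k$-expression is now at
most a factor $\log\log k$ in the exponent. By Corollary~\ref{cor:main}, the
runtime is $2^{O(k)}\poly$ whenever the $\Q$-rank-width is
$O(k/\log\log k)$. In general, the question of Oum, S\ae{}ther and Vatshelle
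remains unanswered.

\begin{open}[\cite{OSV14}]
Is there an algorithm for \textsc{Independent Set} or \textsc{Dominating Set}
that receives only a graph and runs in time $2^{O(k)}\poly$, where $k$ is its
clique-width?
\end{open}

Section~\ref{sec:lower} excludes two natural routes to a positive answer.
Under ETH, such an algorithm for \textsc{Independent Set} cannot be
single-exponential in the $\Q$-rank-width. Also, by Theorem~\ref{thm:cuts}
with $r=k$, a decomposition of $\Q$-rank-width $O(k)$ need not have
$\nec_1$-width $2^{O(k)}$. A decomposition of $\nec_d$-width $2^{O(k)}$ does
exist for each fixed $d$, since a $k$-expression provides one, so it would be
enough to settle the following.

\begin{open}
For fixed $d$, can a branch decomposition of $\nec_d$-width $2^{O(k)}$ be
found in time $2^{O(k)}\poly$ in a graph of clique-width $k$?
\end{open}

\begin{thebibliography}{99}

\bibitem{BK21}
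B.~Bergougnoux and M.~M. Kant\'e.
\newblock More applications of the $d$-neighbor equivalence: acyclicity and
connectivity constraints.
\newblock {\em SIAM J. Discrete Math.}, 35(3):1881--1926, 2021.

\bibitem{BKN23}
B.~Bergougnoux, T.~Korhonen, and J.~Nederlof.
\newblock Tight lower bounds for problems parameterized by rank-width.
\newblock In {\em Proceedings of STACS}, volume 254 of {\em LIPIcs}, pages
11:1--11:17, 2023.

\bibitem{Bon26}
\'E.~Bonnet.
\newblock Constant-factor hardness of treewidth and related parameters.
\newblock arXiv:2612.04558, 2026.

\bibitem{BTV13}
B.-M. Bui-Xuan, J.~A. Telle, and M.~Vatshelle.
\newblock Fast dynamic programming for locally checkable vertex subset and
vertex partitioning problems.
\newblock {\em Theoret. Comput. Sci.}, 511:66--76, 2013.

\bibitem{CO00}
B.~Courcelle and S.~Olariu.
\newblock Upper bounds to the clique width of graphs.
\newblock {\em Discrete Appl. Math.}, 101(1--3):77--114, 2000.

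\bibitem{FK22}
F.~V. Fomin and T.~Korhonen.
\newblock Fast {FPT}-approximation of branchwidth.
\newblock In {\em Proceedings of STOC}, pages 886--899, 2022.

\bibitem{Gra84}
D.~R. Grayson.
\newblock Reduction theory using semistability.
\newblock {\em Comment. Math. Helv.}, 59:600--634, 1984.

\bibitem{HW87}
D.~Haussler and E.~Welzl.
\newblock $\varepsilon$-nets and simplex range queries.
\newblock {\em Discrete Comput. Geom.}, 2:127--151, 1987.

\bibitem{IP01}
R.~Impagliazzo and R.~Paturi.
\newblock On the complexity of $k$-{SAT}.
\newblock {\em J. Comput. System Sci.}, 62(2):367--375, 2001.

\bibitem{KW82}
D.~J. Kleitman and K.~J. Winston.
\newblock On the number of graphs without 4-cycles.
\newblock {\em Discrete Math.}, 41(2):167--172, 1982.

\bibitem{LM26}
C.~Liu and B.~Meng.
\newblock Lower bounds for domination-type problems parameterized by
rank-width.
\newblock arXiv:2608.18854, 2026.

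\bibitem{OSV14}
S.~Oum, S.~H. S\ae{}ther, and M.~Vatshelle.
\newblock Faster algorithms for vertex partitioning problems parameterized by
clique-width.
\newblock {\em Theoret. Comput. Sci.}, 535:16--24, 2014. arXiv:1311.0224.

\bibitem{OS06}
S.~Oum and P.~Seymour.
\newblock Approximating clique-width and branch-width.
\newblock {\em J. Combin. Theory Ser. B}, 96(4):514--528, 2006.

\bibitem{Pis81}
G.~Pisier.
\newblock Remarques sur un r\'esultat non publi\'e de {B}.~{M}aurey.
\newblock {\em S\'eminaire d'Analyse Fonctionnelle}, expos\'e~5, \'Ecole
Polytechnique, 1980--1981.

\bibitem{Rao06}
M.~Rao.
\newblock {\em D\'ecompositions de graphes et algorithmes efficaces}.
\newblock PhD thesis, Universit\'e Paul Verlaine, Metz, 2006.

\bibitem{RS24}
O.~Regev and N.~Stephens-Davidowitz.
\newblock A reverse {M}inkowski theorem.
\newblock {\em Ann. of Math. (2)}, 199(1):1--49, 2024. arXiv:1611.05979.

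\end{thebibliography}
\end{document}
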